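\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}\newcommand{\DD}{\mathbb D}\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}
\newcommand{\Db}{\mathcal D^b}\newcommand{\Gst}{\mathcal G^{\mathrm{st}}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Spin}{Spin}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{lemma}{Lemma}[section]
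\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}

\title[Spherical twists in higher Picard rank]{Groups generated by spherical twists on K3 surfaces of higher Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nordskova and Van den Bergh proved that on a K3 surface of Picard rank $1$ the spherical twists generate a free group, with a basis of twists along stable bundles, and that this basis is finite for only fifteen degrees. We treat all other projective K3 surfaces. The group generated by spherical twists is then never free, and the group generated by the twists along stable bundles and line bundles on smooth rational curves is always finitely generated. Modulo shifts, the latter has finite index among the autoequivalences preserving Bridgeland's component, except for an explicit family of elliptic surfaces of Picard rank $2$. For that family it has infinite index and is not finitely presented.
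\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a complex projective K3 surface of Picard rank $\rho$, and let $\cG\subset\Aut\Db(Y)$ be the group generated by all spherical twists. For $\rho=1$ this group was determined by Nordskova and Van den Bergh \cite[Theorems 1.3, 1.4]{NV}, building on Bridgeland \cite{Br} and Bayer--Bridgeland \cite{BB}. It is free on a set of twists along slope-stable bundles. It is finitely generated exactly when half the degree of $Y$ belongs to
\begin{equation}\label{eq:list}
\{1,2,3,5,7,11,17,19,23,29,31,41,47,59,71\}.
\end{equation}

In this paper we remove the restriction on the Picard rank. Let $\Gst\subset\cG$ be generated by the twists along
\begin{itemize}
\item the spherical bundles that are slope-stable for some polarisation, and
\item the sheaves $\cO_C(j)$, where $C\subset Y$ is a smooth rational curve and $j\in\ZZ$.
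\end{itemize}
For $\rho=1$ we have $\Gst=\cG$. Write $\Aut^\dagger$ for the group of autoequivalences preserving Bridgeland's component $\Stab^\dagger(Y)$. We will see that, up to even shifts, $\Gst$ is always equal to $\cG\cap\Aut^\dagger$ (Proposition \ref{prop:preimage}).

One family of surfaces behaves differently from all others.

\begin{definition}\label{def:special}
We call $Y$ \emph{split} if $\rho=2$ and $\Pic(Y)$ contains a non-zero isotropic vector, that is, if $\rho=2$ and $Y$ has a genus one fibration. The intersection matrix is then $\mat{0}{n}{n}{2k}$ with $n>0$ in some basis. A split surface is \emph{special} if
\[
\gcd(n,k)>1\qquad\text{or}\qquad (n,k)\equiv(0,1)\pmod{12}.
\]
\end{definition}

In invariant terms, the last condition says that the binary form $D\mapsto D^2/2$ is imprimitive or is the square of a linear form modulo $12$.

\begin{theorem}\label{thm:A}
Let $Y$ be a projective K3 surface with $\rho\ge2$.
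\begin{enumerate}
\item The group $\Gst$ is finitely generated.
\item If $Y$ is not special, then $\Gst\cdot\langle[2]\rangle$ has finite index in $\Aut^\dagger$.
\item If $Y$ is special, then this index is infinite and $\Gst$ is not finitely presented.
\item Neither $\Gst$ nor $\cG$ is free.
\end{enumerate}
\end{theorem}

Together with \cite{NV} this covers every projective K3 surface.

\begin{corollary}
The group $\cG$ is free if and only if $\rho=1$. The group $\Gst$ is finitely generated if and only if either $\rho\ge2$, or $\rho=1$ and half the degree lies in \eqref{eq:list}.
\end{corollary}

For non-split surfaces we can say much more precisely how large $\Gst$ is. Let $\Aut^\dagger_s\subset\Aut^\dagger$ be the subgroup of \emph{symplectic} autoequivalences, those acting trivially on the transcendental lattice. It has finite index and contains $\Gst$.

\begin{theorem}\label{thm:B}
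Assume that $\rho\ge2$ and that $Y$ is not split.
\begin{enumerate}
\item The group $\Aut^\dagger_s$ is generated by $\Gst$, the tensor products with line bundles, and $[2]$.
\item For each line bundle $\cL$ there is $j\in\ZZ$ with $(\cL^{24}\otimes-)[2j]\in\Gst$.
\item The group $\Gst$ contains a non-zero shift. It is normal in $\Aut_s^\dagger$, and the quotient is a finite abelian group.
\end{enumerate}
\end{theorem}

The exponent $24$ is optimal, see \S\ref{sec:24}.

\begin{remark}\label{rem:conj}
We do not prove that $\cG$ itself is finitely generated for $\rho\geq 2$. Bridgeland's conjecture \cite[Conjecture 1.2]{Br} predicts that $\Aut^\dagger=\Aut\Db(Y)$. In that case $\cG$ and $\Gst$ agree up to even shifts, and both theorems hold for $\cG$. The conjecture also predicts that $\Stab^\dagger(Y)$ is simply connected, and then our proof shows that $\cG$ is finitely presented in case (2) of Theorem \ref{thm:A}. Forthcoming work on the conjecture is announced in \cite{FLL,Ou}. None of our results depends on it.
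\end{remark}

\subsection{Application to standard autoequivalences}
Shifts, automorphisms of $Y$ and line bundles all lie in $\Aut^\dagger$. So Theorem \ref{thm:B}(3) has the following immediate consequence.

\begin{corollary}
Assume that $\rho\ge2$ and that $Y$ is not split. Then every element of $\ZZ[1]\times(\Pic(Y)\rtimes\Aut(Y))$ has a positive power in $\cG$. Every commutator of two symplectic automorphisms of $Y$ lies in $\cG$.
\end{corollary}

Let us describe the proofs. As in \cite{NV}, we first study the reflection group $G$ induced on cohomology and then pass to an orbifold fundamental group. In Picard rank $1$ the group $G$ is Fuchsian. Here it is a normal subgroup of a lattice of real rank two.

If $Y$ is not split, this lattice is irreducible, and we use Margulis' theorem and the congruence subgroup property. The local-to-global method is due to Kneser \cite{Kn}, who proved generation by $(-2)$-reflections under conditions on the ranks of the lattice modulo $2$ and $3$; see also \cite{GHS}. The closest earlier result to our Proposition \ref{prop:irr} is by Li, Yu and Zhang \cite{LYZ}. For $\rho\ge3$ they removed Kneser's conditions at the cost of allowing further involutions, including ones built from Eichler transvections. Chen and Li \cite{CL} extend that approach to $\rho\le2$. We need to control the subgroup generated by $(-2)$-reflections alone.

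If $Y$ is split, the lattice is commensurable with $\SL_2(\ZZ)\times\SL_2(\ZZ)$ and both tools fail. We show that $G$ is then commensurable with a fibre product of free groups, of the kind familiar from Stallings' example of a finitely generated group that is not finitely presented. Finite generation of $\Gst$ is deduced from a property of two-strand braid groups of modular curves.

\section{Generalities}

\subsection{The Mukai lattice}\label{sec:lattice}
Put $L=\Pic(Y)$ and $q(l)=l^2/2$ for $l\in L$. The algebraic Mukai lattice is $\cN=\ZZ\oplus L\oplus\ZZ$ with the form $q(r,l,s)=q(l)-rs$ of signature $(2,\rho)$. Its pairing satisfies $\langle x,x\rangle=2q(x)$. A \emph{root} is a vector $\delta\in\cN$ with $q(\delta)=-1$, and its reflection is $s_\delta(x)=x+\langle x,\delta\rangle\delta$.

For a lattice $M$ over $\ZZ$ or over the $p$-adic integers $\ZZ_p$, let $\widetilde O(M)$ be the group of isometries acting trivially on $M^\vee/M$. Let $\Gamma\subset\widetilde O(\cN)$ be the subgroup preserving the orientation of positive $2$-planes. Extension by the identity on the transcendental lattice identifies $\Gamma$ with the symplectic part of $\Aut^+H^*(Y,\ZZ)$, the group of orientation-preserving Hodge isometries. It has finite index there. We put
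\[
G=\langle s_\delta\mid \delta\text{ a root}\rangle\subset\Gamma .
\]
This is a normal subgroup, and it contains the image of $\cG$.

Let $\delta_0=(1,0,1)$ and $s_0=s_{\delta_0}$. For $\lambda\in L$ and a unit $u$ we use the following isometries, also after extension of scalars:
\begin{align*}
s_0(r,l,s)&=(-s,l,-r), & E_\lambda(r,l,s)&=(r,\ l+r\lambda,\ s+l\cdot\lambda+rq(\lambda)),\\
h_u(r,l,s)&=(ur,l,u^{-1}s), & E'_\lambda(r,l,s)&=(r+l\cdot\lambda+sq(\lambda),\ l+s\lambda,\ s).
\end{align*}
The Eichler transvection $E_\lambda$ is the action of the line bundle $\lambda$. One checks directly that
\begin{equation}\label{eq:rel}
E_\lambda E_\mu=E_{\lambda+\mu},\quad E'_\lambda=s_0E_{-\lambda}s_0,\quad h_u^{-1}E_\lambda h_u=E_{u\lambda},\quad s_0h_us_0=h_u^{-1}.
\end{equation}
Also $h_{a/b}s_0$ is the reflection in the vector $(a,0,b)$.

If $(r,l,s)$ is a root, then $q(l)-rs=-1$ shows that $(r,l)$ is primitive in $\ZZ\oplus L$. For $r>0$ there is a semistable sheaf with this Mukai vector for any polarisation, by results of Kuleshov and Yoshioka; see \cite[Chapter 10]{H2}. For a generic polarisation it is slope-stable by primitivity. It is therefore spherical, and so locally free. Thus \emph{every root of positive rank is the Mukai vector of a slope-stable spherical bundle}.

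\subsection{Stability conditions}
Let $\cP^+\subset\cN\otimes\mathbb C$ be the set of vectors whose real and imaginary parts span a positive $2$-plane, oriented as for $\exp(iH)$ with $H$ ample. The quotient $\DD=\cP^+/\GL_2^+(\RR)$ is a contractible Hermitian symmetric domain of dimension $\rho$. The fixed locus of $s_\delta$ in $\DD$ is the connected hypersurface $\delta^\perp$. These hypersurfaces form a locally finite family, and removing them gives $\DD^0\subset\DD$ and $\cP_0^+\subset\cP^+$.

Each $\GL_2^+(\RR)$-orbit contains a unique vector of the form $\Omega=\exp(\beta+i\omega)$. We call such vectors, and stability conditions with such central charges, \emph{normalised}. They are characterised by $q(\Omega)=0$ and $\langle\Omega,(0,0,1)\rangle=-1$. Hence
\begin{equation}\label{eq:product}
\cP_0^+\cong\DD^0\times\GL_2^+(\RR),\qquad \pi_1(\cP_0^+)=\pi_1(\DD^0)\times\ZZ .
\end{equation}

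\begin{theorem}\label{thm:cover}
\begin{enumerate}
\item {\rm\cite[Theorem 1.1]{Br}} The central charge $\Stab^\dagger(Y)\to\cP_0^+$ is a Galois covering. Its group is the kernel of the action of $\Aut^\dagger$ on cohomology. The factor $\ZZ$ in \eqref{eq:product} acts through $\langle[2]\rangle$, a generator acting as $[2]$.
\item {\rm\cite[\S7]{Ha}, \cite{HMS}} The group $\Aut^\dagger$ contains the shifts, $\Aut(Y)$, $\Pic(Y)$, the twists along Gieseker-stable spherical bundles, and all $T_{\cO_C(j)}$. Its image on cohomology is $\Aut^+H^*(Y,\ZZ)$.
\end{enumerate}
\end{theorem}

Let $V\subset\Stab^\dagger(Y)$ consist of the normalised stability conditions for which all skyscrapers $\cO_y$ are stable of phase $1$. Its orbit $U$ under the universal cover of $\GL_2^+(\RR)$ is the geometric chamber. We write $\mu_\omega=c_1\cdot\omega/\mathrm{rk}$.

\begin{theorem}[{Bridgeland \cite[\S10, Theorem 12.1, proof of Proposition 13.2]{Br}}]\label{thm:walls}
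\leavevmode
\begin{enumerate}
\item At a point of $V$ the class $\omega$ is ample, and the skyscrapers are the only stable objects of phase $1$ and class $(0,0,1)$. If $\beta,\omega$ are rational, a torsion-free sheaf in the heart has all its Harder--Narasimhan slopes greater than $\beta\cdot\omega$.
\item A general point $\sigma$ of the boundary of $U$ has one of three types.
\begin{itemize}
\item[$(A^+)$] The stable factors of each $\cO_y$ are a spherical bundle $A$ and $T_A(\cO_y)$. The chamber across the wall is $T_A^2U$, and $T_A^{-2}\sigma$ has type $(A^-)$.
\item[$(A^-)$] The stable factors are $A[2]$ and $T_A^{-1}(\cO_y)$. The chamber across the wall is $T_A^{-2}U$, and $T_A^2\sigma$ has type $(A^+)$.
\item[$(C)$] The skyscrapers remain stable off a smooth rational curve $C$. The chamber across the wall is $T_{\cO_C(j)}^{\pm1}U$ for some $j$.
\end{itemize}
\item A generic path starting in $U$ passes through a finite sequence of translates of $U$, crossing from each to the next at a translate of a point as in (2).
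\end{enumerate}
\end{theorem}

\subsection{Arithmetic groups}
Suppose that $\rho\ge2$ and that $Y$ is not split, and put $\mathbf S=\Spin(\cN_\QQ)$. For $\rho\ge3$ this group is absolutely almost simple, simply connected, $\QQ$-isotropic and of real rank $2$. For $\rho=2$ it is the restriction of scalars of $\SL_2$ from a real quadratic field. We denote the finite adeles by $\mathbb A_f$.

\begin{theorem}\label{thm:arith}
Let $K\subset\mathbf S(\mathbb A_f)$ be a compact open subgroup, and let $\widetilde\Gamma=\mathbf S(\QQ)\cap K$.
\begin{enumerate}
\item {\rm(Strong approximation \cite[Theorem 7.12]{PlR}.)} $\mathbf S(\QQ)$ is dense in $\mathbf S(\mathbb A_f)$.
\item {\rm(Margulis \cite[Chapter IV]{Ma}.)} Every infinite normal subgroup of $\widetilde\Gamma$ has finite index.
\item {\rm(Congruence subgroup property; \cite{Se} for $\rho=2$, \cite{Ra,PrR} for $\rho\ge3$.)} Every homomorphism from $\widetilde\Gamma$ to a finite group extends continuously to $K$.
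\end{enumerate}
\end{theorem}

In (3) the congruence kernel is central by \cite{Se,Ra}. It is trivial because the ground field has a real place at which the group is not topologically simply connected \cite{PrR}.

For any $Y$ and any neat subgroup $H\subset\Gamma$ of finite index we also use the Baily--Borel theorem \cite{BaB}. The quotient $\DD/H$ is smooth and quasi-projective, and a power of the tautological line bundle extends to an ample bundle on a projective compactification. The boundary consists of points and curves, the curves coming from isotropic planes in $\cN_\QQ$. The roots form finitely many $H$-orbits and define algebraic divisors, so $\DD^0/H$ is quasi-projective too.

\subsection{Finiteness properties}

\begin{theorem}[{Bieri--Neumann--Strebel \cite[Theorem B1]{BNS}; see \cite{St} for this formulation}]\label{thm:BNS}
Let $B$ be a finitely generated group and $N\subset B$ a normal subgroup with abelian quotient. Suppose that for each non-zero homomorphism $\chi:B/N\to\RR$ there is a finite generating set of $B$ for which the vertices with $\chi\ge0$ span a connected subgraph of the Cayley graph. Then $N$ is finitely generated.
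\end{theorem}

\begin{theorem}[Baumslag--Roseblade \cite{BR}]\label{thm:BR}
Let $F$ be a finitely generated free group. Suppose that $H\subset F\times F$ projects onto both factors and meets both non-trivially. If $H$ is finitely presented, then it has finite index.
\end{theorem}

\section{Groups generated by spherical reflections}

\subsection{Non-split surfaces}

\begin{proposition}\label{prop:irr}
If $\rho\ge2$ and $Y$ is not split, then $\lambda\mapsto E_\lambda$ induces a surjection $L/24L\to\Gamma/G$.
\end{proposition}

\begin{proof}
Write $\cN_p=\cN\otimes\ZZ_p$. By Lemma \ref{lem:local} and \eqref{eq:rel}, every element of $\widetilde O(\cN_p)$ has the form
\begin{equation}\label{eq:nf}
\epsilon\,h_u\,s_0^i\qquad(u\in\ZZ_p^\times,\ i\in\{0,1\}),
\end{equation}
where $\epsilon$ is a product of transvections $E_\lambda,E'_\lambda$ with $\lambda\in L\otimes\ZZ_p$. Transvections have determinant $1$ and trivial spinor norm. The isometry $h_u$ has determinant $1$ and spinor norm $u$.

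It follows that the spinor norm of an element of $\Gamma^{\rm ev}=\Gamma\cap\SO(\cN)$ has even valuation at every prime. It is also positive, because $\Gamma^{\rm ev}$ lies in the identity component of the real orthogonal group. Hence it is trivial. Let $K_p\subset\mathbf S(\QQ_p)$ be the preimage of $\widetilde O(\cN_p)$, and put $K=\prod_pK_p$ and $\widetilde\Gamma=\mathbf S(\QQ)\cap K$. We have shown that the image of $\widetilde\Gamma$ is $\Gamma^{\rm ev}$. Since $s_0\in G$ has determinant $-1$, we obtain a surjection
\[
\phi:\widetilde\Gamma\to\Gamma/G .
\]
Its kernel contains lifts of the infinitely many elements $s_\delta s_0$. By Theorem \ref{thm:arith}, the group $\Gamma/G$ is finite and $\phi$ extends continuously to $K$.

Fix a prime $p$ and $u\in\ZZ_p^\times$, and let $v=(u,0,u^{-1})\in\cN_p$. The element $t_u=v\delta_0^{-1}$ of the Clifford algebra lies in $K_p$ and lifts $h_{u^2}$. We claim that $\phi(t_u)=1$.

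By Witt's theorem an element of $\SO(\cN\otimes\QQ_p)$ takes $\delta_0$ to $v$. The space $\delta_0^\perp\otimes\QQ_p$ has dimension at least $3$, so the spinor norm on its special orthogonal group is surjective \cite[91:6]{OM}. Hence some $g\in\mathbf S(\QQ_p)$ takes $\delta_0$ to $v$. Regard $g$ as an adele which is $1$ at the other primes, and choose $\gamma_j\in\mathbf S(\QQ)$ converging to it. For large $j$ the vector $v_j=\gamma_j(\delta_0)$ is integral at every prime, so it is a root. Then $v_j\delta_0^{-1}\in\widetilde\Gamma$ lifts $s_{v_j}s_0\in G$ and converges to $t_u$. This proves the claim.

In particular $\phi$ kills $t_{-1}=-1\in K_p$ for every $p$. It therefore factors through the image of $K$ in $\prod_p\widetilde O(\cN_p)$. By \eqref{eq:nf} this image is topologically generated by the $E_\lambda$ and $E'_\lambda$ with $\lambda\in L\otimes\widehat\ZZ$, and by the $h_{u^2}$ with $u\in\widehat\ZZ^\times$. The last elements are killed by the claim. For $\lambda\in L$ we have $\phi(E'_\lambda)=\phi(E_{-\lambda})$ by \eqref{eq:rel}, and $L$ is dense in $L\otimes\widehat\ZZ$. Thus $L\to\Gamma/G$ is surjective.

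Finally, conjugation by $h_{u^2}$ gives $\phi(E_{(u^2-1)\lambda})=1$ for all $\lambda\in L\otimes\widehat\ZZ$. Take $u$ with component $3$ at the prime $2$ and component $2$ at all odd primes. Then $(u^2-1)\widehat\ZZ=24\widehat\ZZ$, so $24L$ is killed.
\end{proof}

\subsection{Split surfaces}\label{sec:split}
Now let $Y$ be split, so that $L=\ZZ^2$ with $q(x,y)=y(nx+ky)$. The map
\[
(r,(x,y),s)\longmapsto\begin{pmatrix}r&y\\ nx+ky&s\end{pmatrix}
\]
identifies $\cN$ with a lattice of matrices, $q$ with $-\det$, and $\delta_0$ with the identity matrix. The set of roots becomes
\[
\cR=\left\{\mat abcd\in\SL_2(\ZZ)\ \middle|\ c\equiv kb\pmod n\right\}.
\]
Let $(a,b)\in\SL_2\times\SL_2$ act by $X\mapsto aXb^{-1}$, and write $\bar X$ for the adjugate of $X$. The reflection in $g\in\cR$ is $s_g(X)=-g\bar Xg$. Consequently
\begin{equation}\label{eq:swap}
s_gs_0=(g,g^{-1}),\qquad s_0(a,b)s_0=(b,a).
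\end{equation}
The symmetric traceless matrices form a positive plane fixed by $s_0$, with stabiliser $\SO(2)\times\SO(2)$. This identifies $\DD$ with $\HH\times\HH$, where $\HH$ is the upper half-plane and $s_0$ exchanges the factors. The hypersurface of the root $g$ is $\{z_1=gz_2\}$.

From now on we take matrices up to sign. Let $\Lambda\subset\PSL_2(\ZZ)$ be the group generated by $\cR$, and let $F$ be the principal congruence subgroup of level $3n$. The set $\cR$ is a union of cosets of $F$, contains $F$, and is closed under inversion. In particular $F$ is a non-abelian free normal subgroup of finite index in $\Lambda$. By \eqref{eq:swap}, the group $\bar G$ induced by $G$ on $\DD$ is generated by $s_0$ and the pairs $(g,g^{-1})$ with $g\in\cR$. So it lies in the kernel of
\[
\tau:(\Lambda\times\Lambda)\rtimes\langle s_0\rangle\to\Lambda^{\rm ab},\qquad \tau(a,b)=ab,\quad\tau(s_0)=1 .
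\]
The map $G\to\bar G$ has kernel contained in $\{\pm1\}$.

\begin{lemma}\label{lem:fibre}
\begin{enumerate}
\item $\bar G$ contains $[F,\Lambda]\times1$ and has finite index in $\ker\tau$.
\item $G$ has finitely many orbits on the roots.
\item $G$ has finite index in $\Gamma$ if and only if $\Lambda^{\rm ab}$ is finite.
\item If $\Lambda^{\rm ab}$ is infinite, then $G$ is not finitely presented.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in F$ and $b\in\cR$ we have $(ba)^{-1}\in\cR$, so $\bar G$ contains
\[
(a,a^{-1})(b,b^{-1})((ba)^{-1},ba)=(aba^{-1}b^{-1},1).
\]
The group $\{a\mid(a,1)\in\bar G\}$ is normalised by $\cR$, and hence is normal in $\Lambda$. It therefore contains $[F,\Lambda]$. Since $(a,b)=(ab,1)(b^{-1},b)$, the group $\bar G$ contains the kernel of the homomorphism
\[
F\times F\to F/[F,\Lambda],\qquad (a,b)\mapsto ab .
\]
This homomorphism maps $\ker\tau\cap(F\times F)$ into $[\Lambda,\Lambda]/[F,\Lambda]$. The latter is finite by Schur's theorem, because the centre of $\Lambda/[F,\Lambda]$ has finite index.

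(2) Modulo $[F,\Lambda]$, the pair $(a,a^{-1})$ with $a\in F$ sends a root $g$ to $aga\equiv a^2g$. By (1) the orbit of $g$ contains its coset under the subgroup generated by $[F,\Lambda]$ and the squares in $F$. This subgroup has finite index in $\Lambda$.

(3) Both $\Lambda\times\Lambda$ and the image of $\Gamma$ are arithmetic subgroups of the same rational group. They are thus commensurable, and we apply (1).

(4) The group $\bar G\cap(F\times F)$ has finite index in $\bar G$. It projects onto both factors and meets both non-trivially. Its index in $F\times F$ is infinite, since $\tau(F\times F)$ is infinite. Now use Theorem \ref{thm:BR}.
\end{proof}

\begin{lemma}\label{lem:twelve}
The group $\Lambda^{\rm ab}$ is infinite if and only if $Y$ is special.
\end{lemma}

\begin{proof}
If $m=\gcd(n,k)>1$, then $\Lambda$ is a subgroup of finite index in $\Gamma_0(m)$. This group has at least two cusps, so it maps onto $\ZZ$. Hence $\Lambda^{\rm ab}$ is infinite.

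Assume $\gcd(n,k)=1$. Then $\cR$ is the preimage of the fixed set of the anti-involution
\[
\mat abcd^*=\mat{a}{c/k}{kb}{d}
\]
of $\SL_2(\ZZ/n)$. The identity $hgh^{-1}=(hgh^*)(hh^*)^{-1}$ shows that this fixed set generates a normal subgroup. So $\Lambda$ is normal in $\PSL_2(\ZZ)$. Put $u_+=\mat1101$ and $u_-=\mat1011$. These generate $\PSL_2(\ZZ)$, and $u_-^ku_+\in\cR$. Hence $\PSL_2(\ZZ)/\Lambda$ is cyclic, and $\Lambda$ contains the kernel of the abelianisation map
\[
\chi:\PSL_2(\ZZ)\to\ZZ/6,\qquad\chi(u_\pm)=\pm1 .
\]
This kernel is free of rank $2$. The three larger subgroups are $\ZZ/2*\ZZ/2*\ZZ/2$, $\ZZ/3*\ZZ/3$ and $\ZZ/2*\ZZ/3$, all with finite abelianisation. It remains to show that $\chi(\cR)=0$ exactly when $(n,k)\equiv(0,1)\pmod{12}$. Recall that $\chi\bmod2$ is the sign character of $\SL_2(\FF_2)\cong S_3$, and that $\chi\bmod3$ factors through $\SL_2(\FF_3)$.

Suppose $\chi(\cR)=0$. The roots $u_-^n$ and $u_-^ku_+$ give $(n,k)\equiv(0,1)\pmod6$. If $(n,k)\not\equiv(0,1)\pmod4$, we can choose $k'\equiv k\pmod n$ with $k'\equiv3\pmod4$. Then the root $\mat{2}{1}{k'}{(k'+1)/2}$ reduces to a transposition in $\SL_2(\FF_2)$, a contradiction.

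Conversely, suppose $(n,k)\equiv(0,1)\pmod{12}$, so that every root is symmetric modulo $12$. A symmetric element of $\SL_2(\FF_3)$ is $\pm1$ or has trace zero. Its order divides $4$, so $\chi\bmod3$ kills it. The only symmetric transposition in $\SL_2(\FF_2)$ is $\mat0110$. A root reducing to it would have determinant $ad-bc\equiv-b^2\equiv-1\pmod4$, which is impossible. Hence $\chi(\cR)=0$.
\end{proof}

\section{Groups generated by spherical twists}

\subsection{Comparison with an orbifold fundamental group}
Put $\widehat\cG=\Gst\cdot\langle[2]\rangle$ and $\bar\cG=\widehat\cG/\langle[2]\rangle$. The group $\Gst$ is a central extension of $\bar\cG$ by a cyclic group. So one of them is finitely generated, or finitely presented, exactly when the other is. The results of this subsection are extracted from Bridgeland's description of the walls.

\begin{lemma}\label{lem:wallstable}
The bundles $A$ in Theorem \ref{thm:walls}(2) are slope-stable for some polarisation.
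\end{lemma}

\begin{proof}
We may take a normalised boundary point of type $(A^+)$, with central charge $\exp(\beta+i\omega)$. There $A$ is stable of phase $1$, so $\mu_\omega(A)=\beta\cdot\omega$. Nearby, $A$ stays stable, and $U$ is the side of the wall on which $A$ has smaller phase than $\cO_y$. Thus the nearby normalised points with $\beta'\cdot\omega'<\mu_{\omega'}(A)$ lie in $V$ and have $A$ in their heart.

Fix a rational $\omega'$ close to $\omega$ and let $\beta'\cdot\omega'$ tend to $\mu_{\omega'}(A)$. By Theorem \ref{thm:walls}(1), $\omega'$ is ample and $A$ is $\mu_{\omega'}$-semistable. Since $\omega'$ can be perturbed freely, a subsheaf with the same $\omega'$-slope as $A$ has $(\mathrm{rk},c_1)$ proportional to that of $A$. The latter vector is primitive, so the subsheaf has full rank.
\end{proof}

\begin{proposition}\label{prop:preimage}
\begin{enumerate}
\item The deck transformations given by the factor $\pi_1(\DD^0)$ in \eqref{eq:product} lie in $\Gst$.
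\item $\widehat\cG$ is the preimage of $G$ in $\Aut^\dagger$. In particular $\Gst\subset\cG\cap\Aut^\dagger\subset\widehat\cG$.
\item There are surjections $\pi_1([\cP_0^+/G])\to\widehat\cG$ and $\pi_1([\DD^0/G])\to\bar\cG$ compatible with the maps to $G$. They are bijective if $\Stab^\dagger(Y)$ is simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lift a generic loop in $\DD^0$ to a path of normalised stability conditions from $\sigma\in V$ to $\Phi\sigma$, where $\Phi$ is the deck transformation in question. Each wall-crossing functor in Theorem \ref{thm:walls}(2) fixes the class $(0,0,1)$, so it preserves normalisation. At the wall it also preserves the phase of a general skyscraper. Indeed $T_A^{-2}(A)=A[2]$, and $T_{\cO_C(j)}$ fixes $\cO_y$ for $y\notin C$. By Theorem \ref{thm:walls}(3) we get $\Phi\sigma\in\Psi V$ for a product $\Psi$ of such functors. By Lemma \ref{lem:wallstable} we have $\Psi\in\Gst$.

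Theorem \ref{thm:walls}(1) now shows that $\Psi^{-1}\Phi$ takes skyscrapers to skyscrapers. So it equals $\cL\otimes\varphi_*(-)$ for a line bundle $\cL$ and some $\varphi\in\Aut(Y)$ \cite[Corollary 5.23]{H1}. On cohomology it is a product of reflections $s_{(0,C,j)}=E_{-jC}\,s_{(0,C,0)}$. It therefore has the form $E_\lambda w$, where $w$ lies in the Weyl group of $Y$ and $\lambda$ is an integral combination of smooth rational curves. Then $w=\varphi_*$ preserves the ample cone, so $w=1$, and $\varphi=\mathrm{id}$ by the Torelli theorem. Finally $\cL=\lambda$ acts by an element of $\Gst$, because
\begin{equation}\label{eq:OC}
T_{\cO_C(-1)}T_{\cO_C}\cong\cO_Y(C)\otimes-
\end{equation}
by \cite[Lemma 4.15]{IU}. Hence $\Phi\in\Gst$.

(2) By (1) and Theorem \ref{thm:cover}, $\widehat\cG$ lies in $\Aut^\dagger$ and contains the kernel of its action on cohomology. By \S\ref{sec:lattice} its image contains the reflections in all roots of non-zero rank. Given a root $(0,c,s)$, choose $\lambda\in L$ with $\lambda\cdot c\ne s$. The reflection in $E_\lambda\delta_0$ takes $(0,c,s)$ to a root of non-zero rank. So the image is all of $G$.

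(3) By (2) we have $[\Stab^\dagger(Y)/\widehat\cG]=[\cP_0^+/G]$. As $\Stab^\dagger(Y)$ is connected, this gives the first surjection, with kernel $\pi_1(\Stab^\dagger(Y))$. Dividing by the factor $\ZZ$ of \eqref{eq:product} gives the second.
\end{proof}

\subsection{Braids with two strands}
For a surface $\Sigma$, let $B_2(\Sigma)$ be the fundamental group of the space of unordered pairs of distinct points. Let $b_0\in B_2(\Sigma)$ be the half twist in a disc containing the base pair.

\begin{lemma}\label{lem:braid}
Let $\Sigma$ be a connected non-compact oriented surface of finite type. The kernel of any homomorphism from $B_2(\Sigma)$ to an abelian group which kills $b_0$ is finitely generated.
\end{lemma}

\begin{proof}
We may replace $\Sigma$ by a disc with $m$ bands attached. For $1\le j\le m$ let $b_j$ be a braid in which one point travels once through the $j$-th band, all other motion taking place in the disc. Then $b_0,\dots,b_m$ generate $B=B_2(\Sigma)$ \cite[Theorem 1.1]{Be}. We verify the hypothesis of Theorem \ref{thm:BNS} for every non-zero $\chi:B\to\RR$ with $\chi(b_0)=0$. We may assume $\chi(b_1)\ne0$.

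Let $\Sigma_1$ be the annulus formed by the disc and the first band. The image of $B_2(\Sigma_1)$ in $B$ is $H=\langle b_0,b_1\rangle$. On $B_2(\Sigma_1)$ the character $\chi$ is a non-zero multiple of the total winding number. A full rotation of the annulus, in the appropriate direction, thus gives a central element $z\in H$ with $\chi(z)>0$. We use the generating set $\{z,b_0,\dots,b_m\}$, and call a path in the Cayley graph \emph{non-negative} if $\chi\ge0$ at all its vertices.

Any two vertices $g,g'$ with $\chi\ge0$ in the same coset $gH$ are joined by a non-negative path. Indeed, choose a path between them inside the coset. Go from $g$ to $gz^N$ with $N$ large, follow the chosen path multiplied by $z^N$, and descend from $g'z^N$ to $g'$.

Next, for $b=b_j^{\pm1}$ with $j\ge2$ there are $x,x'\in H$ such that
\begin{equation}\label{eq:slide}
xb=bx',\qquad\chi(x)>0 .
\end{equation}
To see this, let one point move along the $j$-th band while, independently, the other runs around a core circle in the interior of $\Sigma_1$. This defines a cylinder in the configuration space. Its two boundary loops lie in the configuration space of $\Sigma_1$ and have total winding number $\pm1$. Joining them to the base point along the two ends of $b$ gives \eqref{eq:slide}.

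Now let $\chi(g)\ge0$, and write $g=h_0c_1h_1\cdots c_th_t$ with $h_i\in H$ and $c_i\in\{b_j^{\pm1}\mid j\ge2\}$. For $b=c_i$, replace $h_{i-1}$ by $h_{i-1}x^N$ and $h_i$ by $x'^{-N}h_i$. By \eqref{eq:slide} the product is unchanged. The value of $\chi$ at both ends of the edge $c_i$ rises by $N\chi(x)$, and the other edges $c_{i'}$ do not move. So we can make all these edges non-negative. Joining them within cosets of $H$, we obtain a non-negative path from $1$ to $g$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:irr} and Lemmas \ref{lem:fibre} and \ref{lem:twelve}, the index $[\Gamma:G]$ is finite exactly when $Y$ is not special. With Theorem \ref{thm:cover}(2) and Proposition \ref{prop:preimage}(2), this proves (2) and the first assertion of (3).

For (1) it suffices, by Proposition \ref{prop:preimage}(3), to show that $\pi_1([\DD^0/G])$ is finitely generated. If $Y$ is not special, choose a neat subgroup $H\subset G$ of finite index. Then $\pi_1(\DD^0/H)$ has finite index in $\pi_1([\DD^0/G])$. It is even finitely presented, being the fundamental group of a quasi-projective variety.

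If $Y$ is special, we use the notation of \S\ref{sec:split} and may replace $G$ by $\bar G$. Let $\HH'\subset\HH$ be the complement of the elliptic points of $\Lambda$, and put
\[
\Sigma=\HH'/\Lambda,\qquad \DD'=\{(z_1,z_2)\in\HH'\times\HH'\mid z_1\notin\Lambda z_2\}\subset\DD^0 .
\]
The group $(\Lambda\times\Lambda)\rtimes\langle s_0\rangle$ acts freely on $\DD'$, and the quotient is the space of unordered pairs of distinct points of $\Sigma$. This gives a surjection
\[
\theta:B_2(\Sigma)\to(\Lambda\times\Lambda)\rtimes\langle s_0\rangle .
\]
For a base point near the diagonal we have $\theta(b_0)=s_0$. By Lemma \ref{lem:braid} the kernel of $\tau\theta$ is finitely generated. By Lemma \ref{lem:fibre}(1) it contains $\theta^{-1}(\bar G)=\pi_1(\DD'/\bar G)$ with finite index, so this group is finitely generated as well. The complement of $\DD'$ in $\DD^0$ is a locally finite union of complex curves. Hence $\pi_1(\DD'/\bar G)$ maps onto $\pi_1([\DD^0/\bar G])$, which proves (1).

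Still assuming that $Y$ is special, suppose that $\Gst$, and so $\bar\cG$, is finitely presented. The kernel of $\bar\cG\to G$ is the image of $\pi_1(\DD^0)$. Since $\DD$ is simply connected, $\pi_1(\DD^0)$ is generated by meridians of the hypersurfaces $\delta^\perp$. By Lemma \ref{lem:fibre}(2) these form finitely many conjugacy classes in $\pi_1([\DD^0/G])$. So $G$ is finitely presented, contrary to Lemma \ref{lem:fibre}(4). This completes (3).

For (4), subgroups of free groups are free, so it suffices to treat $\Gst$. If $Y$ is special, then $\Gst$ is finitely generated but not finitely presented, so it is not free. Otherwise, by (2), a subgroup of finite index in $\Pic(Y)$ lies in $\Gst$ up to shifts. Hence $\Gst$ contains $\ZZ^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:preimage}(2) we have $\Aut_s^\dagger/\widehat\cG\cong\Gamma/G$. So (1) and (2) follow from Proposition \ref{prop:irr}. Conjugation by a line bundle permutes the defining generators of $\Gst$. By (1), $\Gst$ is therefore normal in $\Aut^\dagger_s$, and the quotient is an image of the abelian group $\Pic(Y)\times\ZZ$. It remains to find a non-zero shift in $\Gst$, as the quotient is then finite by (2).

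Suppose there is none. Then $\widehat\cG=\Gst\times\langle[2]\rangle$. Choose a neat subgroup $H\subset G$ of finite index and consider
\[
\pi_1(\cP_0^+/H)\to\widehat\cG\to\langle[2]\rangle\cong\ZZ .
\]
By Proposition \ref{prop:preimage}(1) this map kills $\pi_1(\DD^0)$, so it factors through $\pi_1(\cP^+/H)$. It splits the central extension
\[
1\to\ZZ\to\pi_1(\cP^+/H)\to H\to1 .
\]
As $\DD/H$ is aspherical, the Euler class of the $\GL_2^+(\RR)$-bundle $\cP^+/H\to\DD/H$ vanishes. Up to sign this is the first Chern class of the tautological line bundle.

On the other hand, the Baily--Borel boundary of $\DD/H$ has codimension at least $2$. For $\rho\ge3$ this is clear, and for $\rho=2$ it holds because $\cN_\QQ$ has no isotropic plane. A general complete intersection curve in the compactification therefore lies in $\DD/H$. The tautological bundle has positive degree on it, a contradiction.
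\end{proof}

\section{Examples}

Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a projective K3 surface \cite[Chapter 14]{H2}. So all the lattices below occur.

\subsection{The Fermat quartic}
Its Picard group is generated by lines \cite{SSL}, so $\Pic(Y)\subset\Gst$ by \eqref{eq:OC}. On any smooth quartic one has $T_\cO T_{\cO(1)}T_{\cO(2)}T_{\cO(3)}\cong(\cO(-4)\otimes-)[2]$, see \cite[\S3.2]{NV}. Thus $[2]\in\Gst$, and Theorem \ref{thm:B} gives $\Gst=\Aut_s^\dagger$. In particular $\cG$ contains every symplectic automorphism of $Y$, and so it has torsion.

\subsection{The exponent $24$}\label{sec:24}
Let $Y$ be as in Theorem \ref{thm:B}, with $q(L)\subset24\ZZ$. A root $\delta=(r,l,s)$ has $rs\equiv1\pmod{24}$, and hence $r\equiv s\pmod{24}$. For $v=(1,0,-1)$ we get $\langle v,\delta\rangle=r-s\equiv0$. So $G$ fixes $v$ modulo $24\cN$. Since $E_\lambda v-v=(0,\lambda,q(\lambda))$, we have $E_\lambda\in G$ only if $\lambda\in24L$. Therefore
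\[
\Aut_s^\dagger/\widehat\cG\cong(\ZZ/24)^\rho .
\]
On such a surface a line bundle acts, up to an even shift, by an element of $\cG$ if and only if it is a $24$th power.

\subsection{Split surfaces}
A very general anticanonical divisor in $\PP^1\times\PP^2$ has $(n,k)=(3,1)$. It is not special, so $\widehat\cG$ has finite index in $\Aut^\dagger$.

A very general double cover of $\PP^1\times\PP^1$ branched in bidegree $(4,4)$ has $(n,k)=(2,0)$ and $\Lambda=\Gamma_0(2)$. Here $\Gst$ is finitely generated but not finitely presented. The same holds for $(n,k)=(12,1)$, where $\Lambda$ is the commutator subgroup of $\PSL_2(\ZZ)$. In the first case the cause is a second cusp of $\HH/\Lambda$. In the second there is only one cusp, but the curve has genus one.

\appendix
\section{Generators of the local orthogonal groups}

The formulas of \S\ref{sec:lattice} make sense with $L$ replaced by any non-degenerate even lattice $M$ over $\ZZ_p$. Write $N(M)=\ZZ_p\oplus M\oplus\ZZ_p$. The following is proved by Eichler's method of transvections. It needs no hypothesis on $M$ or on $p$.

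\begin{lemma}\label{lem:local}
The group $\widetilde O(N(M))$ is generated by $s_0$, the $h_u$ with $u\in\ZZ_p^\times$, and the $E_\lambda$ with $\lambda\in M$.
\end{lemma}

\begin{proof}
The defining formulas show that these isometries lie in $\widetilde O(N(M))$. Let $H$ be the group they generate; it contains all $E'_\lambda$. Take $g\in\widetilde O(N(M))$. We will multiply $g$ on the left by elements of $H$.

Put $e=(1,0,0)$ and $f=(0,0,1)$, and write $g(e)=(r,l,s)$. Since $\langle g(e),g(f)\rangle=-1$, either one of $r,s$ is a unit, or $l\cdot\lambda=1$ for some $\lambda\in M$. If neither $r$ nor $s$ is a unit, applying this $E_\lambda$ makes $s$ a unit. Using $s_0$ and some $h_u$ we arrange $r=1$. After applying $E_{-l}$ we have $g(e)=e$, because $g(e)$ is isotropic. Then $g(f)=(r',l',1)$, and $E'_{-l'}$ takes this vector to $f$ while fixing $e$. So we may assume that $g$ fixes $e$ and $f$.

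We proceed by induction on the rank of $M$, the case $M=0$ being settled. Choose a primitive $x\in M^\vee$ with $q(x)\ne0$, and $\lambda\in M$ with $x\cdot\lambda=1$. The vector $w=gx-x$ lies in $M$ and satisfies $x\cdot w+q(w)=0$. Hence
\[
(0,x,0)\xrightarrow{\ E_\lambda\ }(0,x,1)\xrightarrow{\ E'_w\ }(0,gx,1)\xrightarrow{\ E_{-g\lambda}\ }(0,gx,0).
\]
So $g'=(E_{-g\lambda}E'_wE_\lambda)^{-1}g$ fixes $x$. It preserves $N(M)\cap x^\perp=N(M')$, where $M'=M\cap x^\perp$ is non-degenerate of smaller rank.

As $N(M')$ is primitive in $N(M)$, the orthogonal projection $N(M)^\vee\to N(M')^\vee$ is onto. For $y\in N(M)^\vee$ we have $g'y-y\in N(M)\cap x^\perp$. Thus $g'$ restricts to an element of $\widetilde O(N(M'))$. By induction this restriction is a product of the listed generators for $M'$. All of them fix $x$, so the same product equals $g'$ on $N(M)$. Hence $g\in H$.
\end{proof}

\begin{thebibliography}{99}
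\bibitem{BaB} W.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).
\bibitem{BR} G.~Baumslag and J.~Roseblade, \emph{Subgroups of direct products of free groups}, J. London Math. Soc. 30 (1984).
\bibitem{BB} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017).
\bibitem{Be} P.~Bellingeri, \emph{On presentations of surface braid groups}, J. Algebra 274 (2004).
\bibitem{BNS} R.~Bieri, W.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987).
\bibitem{Br} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{CL} Z.~Chen and Z.~Li, \emph{Bloch's conjecture for (anti-)symplectic automorphisms of K3 surfaces}, arXiv:2610.39368.
\bibitem{FLL} Y.-W.~Fan, T.-J.~Lee and C.~Li, \emph{Contractibility of stability spaces of K3 categories I: A convexity criterion}, arXiv:2612.42107.
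\bibitem{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).
\bibitem{Ha} H.~Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, Math. Ann. 354 (2012).
\bibitem{H1} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.
\bibitem{H2} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.
\bibitem{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Derived equivalences of K3 surfaces and orientation}, Duke Math. J. 149 (2009).
\bibitem{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).
\bibitem{Kn} M.~Kneser, \emph{Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen}, Math. Ann. 255 (1981).
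\bibitem{LYZ} Z.~Li, X.~Yu and R.~Zhang, \emph{Bloch's conjecture for (anti-)autoequivalences on K3 surfaces}, arXiv:2305.10078.
\bibitem{Ma} G.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{NV} A.~Nordskova and M.~Van den Bergh, \emph{Groups generated by spherical twists on K3 surfaces and full exceptional collections on Fano threefolds}, arXiv:2412.06023.
\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Ou} G.~Ouchi, \emph{Connected components of spaces of stability conditions on twisted K3 surfaces}, arXiv:2612.44494.
\bibitem{PlR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{PrR} G.~Prasad and A.~Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).
\bibitem{Ra} M.~S.~Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES 46 (1976); \emph{II}, Invent. Math. 85 (1986).
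\bibitem{SSL} M.~Sch\"utt, T.~Shioda and R.~van Luijk, \emph{Lines on Fermat surfaces}, J. Number Theory 130 (2010).
\bibitem{Se} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).
\bibitem{St} R.~Strebel, \emph{Notes on the Sigma invariants}, arXiv:1204.0214.
\end{thebibliography}
\end{document}
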